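# Three Variables Suffice, and Two Do Not, to Capture Polynomial Time with Polynomial Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper has two outcomes.

**Implicit complexity.** Bournez, Graça and Pouly proved that P is the class of languages recognized by polynomial differential equations along solutions of polynomial length. Their equation depends on the language, and its dimension is not controlled. We prove that, under the same definition, one polynomial vector field on $\mathbb R^3$ with rational coefficients recognizes every language in P. Only the initial condition depends on the language. Three is optimal: in the plane, even some regular languages cannot be recognized.

**Continuous-time models of computation.** The same field simulates every Turing machine along a bounded solution. Reachability is therefore undecidable for a fixed polynomial differential equation in three variables. The smallest dimension previously recorded for this is, to our knowledge, seventeen.

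## 1 Introduction

### 1.1 Implicit Complexity

An implicit characterization describes a complexity class without mentioning a machine. Bournez, Graça and Pouly [7] gave such a description of P using only a polynomial initial value problem
$$y(0)=y_0,\qquad y'(t)=p(y(t)),\qquad y(t)\in\mathbb R^d .$$
The cost of a computation is the length of the solution curve.

Their proof builds the equation by closure properties. Each composition, iteration or auxiliary function adds variables. This leaves open whether the characterization needs large systems, or already holds in the small dimensions usually studied in the qualitative theory of differential equations. We determine the exact threshold.

### 1.2 Analog Computers

Polynomial differential equations describe Shannon's General Purpose Analog Computer [18]. A system in $d$ variables is a circuit with $d$ integrators, together with adders, multipliers and constants. In these terms, we show that one circuit with three integrators carries out every polynomial-time decision procedure, and that two integrators do not suffice.

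## 2 Results and discussion

### 2.1 Our results

Fix $k\ge3$ and the alphabet $\Gamma=\{0,\dots,k-2\}$. As in [7], a word $w$ is encoded by $\psi(w)=(x_w,|w|)$, where $x_w=\sum_i w_ik^{-i}$. We write $\operatorname{len}_y(0,t)=\int_0^t\|y'\|$, with the maximum norm.

**Definition 1 (Recognizability [7]).** A language $\mathcal L\subseteq\Gamma^*$ is *poly-length-analog-recognizable in dimension $d$* if there are polynomial maps $p:\mathbb R^d\to\mathbb R^d$ and $q:\mathbb R^2\to\mathbb R^d$ with rational coefficients, and a polynomial $\Omega$, such that for every word $w$:

- the solution of $y(0)=q(\psi(w))$, $y'=p(y)$ exists on $\mathbb R_+$;
- once $|y_1|\ge1$, this inequality holds at all later times;
- if $\operatorname{len}_y(0,t)\ge\Omega(|w|)$, then $y_1(t)\ge1$ when $w\in\mathcal L$ and $y_1(t)\le-1$ otherwise;
- $\operatorname{len}_y(0,t)\ge t$ for all $t\ge0$.

**Theorem 2 (Bournez, Graça and Pouly [7]).** *A language is in P if and only if it is poly-length-analog-recognizable in some dimension.*

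Our main result fixes both the dimension and the equation.

**Theorem 3 (A characterization of P in dimension three).** *There is a polynomial vector field $p$ on $\mathbb R^3$, with rational coefficients and depending only on $k$, with the following property. A language $\mathcal L\subseteq\Gamma^*$ is in P if and only if Definition 1 holds for $\mathcal L$ with this $p$ and some $q$ and $\Omega$.*

The dimension cannot be lowered.

**Theorem 4 (Two variables are not enough).** *Suppose that $\mathcal L$ satisfies Definition 1 with $d\le2$, even with real coefficients. List $\Gamma^n$ in lexicographic order. Then membership in $\mathcal L$ changes only polynomially many times along the list. In particular, the set of words ending in $1$ is not recognizable in dimension two.*

### 2.2 Applications to continuous-time analog models

**Corollary 5 (Undecidability in dimension three).** *There is a polynomial vector field on $\mathbb R^3$ with rational coefficients for which the following holds. From a Turing machine one can compute a rational point whose forward solution is bounded, and which enters the half-space $y_1>1$ if and only if the machine halts.*

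The field has a network of saddles joined by straight invariant lines. The position along the network is the control state. The whole memory is held in the two exponentially small coordinates transverse to the network. Because they are so small, only finitely many Taylor coefficients of the field along the lines matter, and interpolation lets us prescribe these exactly.

The degree of the field is large, and we do not estimate it. We make no claim of robustness under perturbation of its coefficients. We also do not address the characterization of real functions given in [7].

### 2.3 Related work

Theorem 2 has been extended to larger time classes [11] and to PSPACE [6], and space has been related to precision [4]. Recent preprints study bounded systems [10] and the relation between the flow and its Euler discretizations [5]. To our knowledge, none of these works determines the number of variables needed. Combining [7] with a universal machine would give some fixed dimension. The content of Theorems 3 and 4 is its exact value.

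For computability alone, Graça, Campagnolo and Buescu [12] simulated Turing machines by polynomial equations. Hainry's count [14] yields a Turing complete polynomial field on $\mathbb R^{17}$; see [8]. That simulation stores the tape in exponentially large integers, so it does not have polynomial length.

Lower dimensions are known for fields that are not polynomial. Examples are Moore's three-dimensional systems [16], analytic Beltrami fields on $\mathbb R^3$ [9], and time-dependent analytic equations in the plane [13]. For piecewise constant derivatives, Asarin, Maler and Pnueli [1] found the threshold between dimensions two and three.

Several of our ingredients are known. Stacks are stored as digits with gaps, as in [16, 19]. Computations are made reversible by keeping a history, following Bennett [3]. Graphs have been realized as heteroclinic networks by Ashwin and Postlethwaite [2]. The monomial form of the passage near a saddle is standard in the study of heteroclinic cycles [15]. The proof of Theorem 4 uses the monotonicity argument of Poincaré–Bendixson theory.

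Besides Theorem 2, we use one result from the literature.

**Theorem 6 (Solving polynomial equations [17]; see also [7]).** *Fix a polynomial field with rational coefficients. Suppose the solution from a rational point exists on $[0,t]$, with $t$ rational. Then $y(t)$ can be computed within $2^{-\ell}$ in time polynomial in $\ell$, $t$, $\sup_{[0,t]}\|y\|$ and the size of the rational data.*

### 2.4 Organization of the remainder of the paper

Section 3 introduces programs with two real registers. Section 4 turns such a program into a polynomial vector field. Section 5 proves Theorem 3 and Corollary 5, and Section 6 proves Theorem 4. The proofs of five technical lemmas of Section 4 are deferred to Section 7.

## 3 Register programs

### 3.1 Programs and tame runs

A flow cannot merge two trajectories. We therefore use programs in which control paths merge only when a register shows which path was taken.

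**Definition 7 (Register program).** A *register program* acts on two real registers $a,b$. It is a finite flowchart with one start node, one accepting node, one rejecting node, and instructions of three kinds. Here $r\in\{a,b\}$ and $c\in\mathbb Q$.

- An *assignment* $r\leftarrow\lambda r+c$ has one entry and one exit. Its *multiplier* $\lambda$ is a positive rational.
- A *test* has one entry and two exits, taken when $r<c$ and $r>c$ respectively.
- A *join* has one exit and two entries, reserved for $r<c$ and $r>c$ respectively.

Exits and entries are wired one to one. The *margin* at a test or join is $|r-c|$.

**Definition 8 (Tame run).** Let $\mu\ge2$ be the maximum of $2$ and the multipliers of the program. A finite or infinite run is *$\Lambda$-tame* if:

- both registers stay in $[0,1]$;
- every margin is at least $e^{-\Lambda}$, and every join is reached through the correct entry;
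- for all $j\le j'$, the product of the multipliers applied to either register by instructions $j+1,\dots,j'$ of the run is at most $\mu^{\Lambda+j}$.

### 3.2 Probe machines

Put $\Delta=4000k^2$. A *probe machine* is a deterministic two-stack machine with access to two real numbers in $[0,1]$, its *dials*. It may *probe* a dial $r$ at a threshold $c\in\Delta^{-1}\mathbb Z\cap[\frac13,\frac23]$. It then learns whether $r<c$ or $r>c$, and the dial becomes $r/c$ or $(r-c)/(1-c)$ respectively. The margin of the probe is $|r-c|$.

**Lemma 9 (From machines to programs).** *For every probe machine $\mathcal U$ there is a register program $\Pi$ such that the following holds for all large $\Lambda$. Suppose that $\mathcal U$, started with empty stacks and dials $(a,b)$, makes at most $\Lambda$ probes, all with margin at least $e^{-\Lambda}$. Then the run of $\Pi$ from $(a,b)$ is $\Lambda$-tame and has the same outcome. If $\mathcal U$ halts in $t$ steps, this run has $O(t^2)$ instructions.*

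*Proof.* We use the stack symbols of $\mathcal U$, three markers $\#,\vdash,*$, and one *history symbol* for each transition of $\mathcal U$, including its start. Number all these $1,\dots,l$ and put $G=2l+1$.

Pushing $i$ on $r$ is the assignment $r\leftarrow(r+2i-1)/G$. The ranges of these maps on $[0,1]$ are separated by gaps of width $1/G$. So for any set of symbols we can build two blocks, with margins at least $1/(2G)$:

- POP has one entry and one exit per symbol. It is a chain of tests followed by the inverse assignments.
- PUSH has one entry per symbol and one exit. It consists of the assignments followed by a chain of joins.

The block $\mathrm{SEEK}(r\to r',\sigma,\sigma')$ pushes $\sigma$ on $r'$. It then moves symbols from $r$ to $r'$ until it pops $\sigma'$, which it discards. It consists of one PUSH on $r'$ followed by one POP on $r$. The entry $\sigma$ and the exit $\sigma'$ are external. For each symbol other than $\sigma,\sigma'$, the exit is wired back to the corresponding entry. The block works whenever the moved symbols differ from $\sigma$ and $\sigma'$.

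Between steps of $\mathcal U$, the registers hold, from top to bottom,
$$a:\ \text{first stack},\ \vdash,\ \text{history},\ \#,\ \text{first dial};\qquad b:\ \text{second stack},\ \#,\ \text{second dial}.$$
The program begins by pushing the markers. Stack operations of $\mathcal U$ are done directly. If a marker is popped, it is pushed back and the stack is reported empty.

To probe the first dial, run $\mathrm{SEEK}(a\to b,*,\#)$, test $a$, and apply the appropriate assignment. Each of the two branches then runs its own $\mathrm{SEEK}(b\to a,\#,*)$. The second dial is handled symmetrically.

It remains to merge the transitions that enter the same state. Each runs its own $\mathrm{SEEK}(a\to b,*,\vdash)$ and then enters a common PUSH on $a$ through its history symbol. One $\mathrm{SEEK}(b\to a,\vdash,*)$ follows. After unreachable states are removed, the wiring is one to one.

Step $t$ of $\mathcal U$ costs $O(t)$ instructions. The first two conditions of tameness hold by construction. For the third, after instruction $j$ each register holds at most $j$ symbols, so later pops outnumber later pushes by at most $j$. Each probe has multiplier at most $3\le G$. The product of the multipliers is thus at most $G^{j+\Lambda}$, and $G\le\mu$. ∎

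## 4 Encoding a Register Program in a Polynomial Vector Field

### 4.1 Main statement

**Proposition 10 (Realization).** *Let $\Pi$ be a register program. There are a polynomial field $V$ on $\mathbb R^3$ with rational coefficients, an integer $m\ge5$, and rational affine coordinates $(s,u,v)$ with $s$ independent of $y_3$, such that the following holds for all large integers $S$.*

*Put $\Lambda=S^m$. For $x\in[-2,2]$ put $\xi=(3-x)/4$, and let $y$ solve $y'=V(y)$ from the point $(s,u,v)=(S,\xi,\xi^2)$. There are numbers $a_S(x),b_S(x)$ with these properties.*

1. *We have $a_S(x)=-\log\xi+O(S^{-5})$, $a_S'(x)=\frac1{3-x}+O(S^{-5})$ and $b_S(x)=\frac1S+O(S^{-5})$.*
2. *For rational $x$, one can compute $a_S(x)$ within $2^{-\ell}$ in time polynomial in $S$, $\ell$ and the size of $x$.*
3. *Initially $s$ decreases from $S$ to $S/2$ with $s'\le-S$, while $u,v=O(1)$.*
4. *Suppose that $x\in[0,1]$ and that the run of $\Pi$ from $(a_S(x),b_S(x))$ is $\Lambda$-tame. Then $y$ exists on $\mathbb R_+$ and $\|y\|=O(S)$.*
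   - *If the run is infinite, then $|y_1|<1$ at all times.*
   - *If it accepts after $j$ instructions, there are times $t_1\le t_*=O((\Lambda+j)^3)$ such that $|y_1|<1$ before $t_1$ and $y_1>1$ after $t_1$. From $t_*$ on, $y$ stays in a fixed compact set containing no zero of $V$.*
   - *If it rejects, the same holds with $-y_1$ in place of $y_1$.*

*The implied constants depend only on $V$.*

The rest of this section proves the proposition.

### 4.2 From a program to a network

A *network* consists of finitely many *lines* and *vertices*. Each vertex has one incoming and one outgoing line. A pair $z=(z_1,z_2)$, the *data*, travels through the network.

A vertex has a type $(i,\alpha,\beta)$, with $i\in\{1,2\}$, $\alpha\in\mathbb Q_{>0}$ and $\beta\in\mathbb Q$. It acts by
$$(z_i,z_{3-i})\mapsto(z_i^\alpha,\ z_{3-i}\,z_i^\beta).$$
Vertices of type $(1,1,0)$ are *neutral*. Each line has a parameter $\tau$ and is of one of the following kinds.

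- A *dilation* leads from a vertex at $\tau=0$ to one at $\tau=1$. It applies $z\mapsto(e^{c_1}z_1,e^{c_2}z_2)$, with $c_1,c_2\in\mathbb Q$.
- A *shear* leads from a neutral vertex at $\tau=0$ to one at $\tau=1$. It applies $z\mapsto(z_1+cz_2,z_2)$, with $c=\pm1$.
- A *fork* has neutral vertices at $\tau=-1,0,1$. It leads from $0$ to $\operatorname{sgn}z_1$ and preserves $z$. A *reverse fork* leads from $\operatorname{sgn}z_1$ to $0$.
- The *entry line* leads to a neutral vertex at $\tau=0$.
- Two *exit lines*, accepting and rejecting, each leave a vertex of type $(1,1,1)$ at $\tau=0$.

The data will be positive, except that $z_1$ may be negative on forks and their adjacent shears. For positive data write
$$z=(e^{-X},e^{-Y}),\qquad A=Y-X,\qquad B=2X-Y,$$
so that $X=A+B$ and $Y=2A+B$. Networks can perform the following operations.

*Translation.* A dilation adds rational constants to $A$ and $B$.

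*Scaling.* Vertices of types $(2,\alpha,0)$ and $(1,1,\beta)$ together perform $Y\leftarrow\alpha Y+\beta X$. The same holds with $X$ and $Y$ exchanged. For rational $\lambda>\frac12$, the successive assignments
$$Y\leftarrow(2\lambda-1)Y+(2-2\lambda)X,\qquad X\leftarrow\frac{\lambda X+(\lambda-1)Y}{2\lambda-1}$$
multiply $A$ by $\lambda$ and preserve $B$. Likewise,
$$X\leftarrow(2\lambda-1)X+(1-\lambda)Y,\qquad Y\leftarrow\frac{\lambda Y+2(\lambda-1)X}{2\lambda-1}$$
multiply $B$ by $\lambda$ and preserve $A$. Every positive rational is a product of such factors.

*Tests and joins.* A shear with $c=-1$, a fork, and a shear with $c=1$ on each branch test the sign of $Y-X=A$. The reversed arrangement is a join on that sign. After $X\leftarrow2X$ we have $X-Y=B$, so the same blocks handle $B$; the doubling is undone afterwards. Translating before and after gives any rational threshold.

*Exchange.* Let $n$ be a positive integer and $a,b\in[0,1]$. The following loop takes $(A,B)=(a,2n+b)$ to $(2n+a,b)$. Enter a join through its entry $A<\frac32$. Add $2$ to $A$ and subtract $2$ from $B$. Leave if $B<\frac32$, and otherwise return to the entry $A>\frac32$. All margins are at least $\frac12$. The symmetric loop goes back.

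We now translate $\Pi$. After $j$ instructions, its registers are represented by
$$(A,B)=(a,\ 2\Lambda_j+b),\qquad \Lambda_j=\Lambda+j. \tag{1}$$
An instruction on $a$ is applied to $A$. An instruction on $b$ is applied to $B$, with an exchange on each of its entries and exits. After each instruction we add $2$ to $B$. The start node becomes the entry line, and the halting nodes become the exit lines. We connect the blocks with neutral vertices and trivial dilations.

In a tame run, instruction $j$ passes through $O(\Lambda_j)$ vertices. Every intermediate value of $X$ or $Y$ is a combination of $A$ and $B$ with positive coefficients from a finite set, plus a bounded term. Hence, for a constant $C$ depending only on $\Pi$,
$$\Lambda_j/C\le X,Y\le C\Lambda_j. \tag{2}$$

### 4.3 Placing the network in space

We realize the lines as rational affine lines of $\mathbb R^3$, with $\tau$ a rational affine parameter, subject to the following conditions.

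- No two lines are parallel, and two lines meet only at a common vertex.
- All vertices lie within $1/100$ of the origin.
- The entry line has direction $e_2$. The other line through its vertex is not parallel to the plane $y_1=0$.
- At $\tau=1$, we have $y_1=4$ on the accepting exit line and $y_1=-4$ on the rejecting one.

To achieve this, first place the forks and the entry and exit lines pairwise skew. After enough neutral vertices are inserted, every other line has a vertex not yet placed, and no two lines share two vertices. A generic rational choice of the remaining vertices then works.

The *working part* of a line is the convex hull of its vertices. For the entry line it is $\tau\ge0$, and for an exit line it is $0\le\tau\le2$. The vertices cut the working parts into *edges*.

Let $o$ be a vertex. On a line through $o$, put $t_o=\tau$, $1-\tau$ or $-1-\tau$, according as $o$ lies at $\tau=0$, $1$ or $-1$. Choose rational affine coordinates $(s,u,v)$ centered at $o$ such that the incoming line is the $s$-axis, with $s=t_o$, and the outgoing line is the $u$-axis, with $u=t_o$. If $o$ has type $(1,\alpha,\beta)$, define
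$$w^-=(u,v),\quad D_o^-(s)=\operatorname{diag}(s^{1/\alpha},s^{-\beta/\alpha}),\qquad w^+=(s,v),\quad D_o^+(u)=\operatorname{diag}(u^\alpha,u^\beta).$$
For type $(2,\alpha,\beta)$, exchange the two entries in each of these four expressions.

The coordinate systems $(-s,w^-)$ and $(u,w^+)$ have the same orientation. We choose the sign of $v$ to make it positive. At the entry vertex we take the $v$-axis parallel to $e_3$. The coordinates at that vertex are those of Proposition 10.

The model at $o$ is the linear field
$$W_o:\qquad s'=-\alpha s,\quad u'=u,\quad v'=-\beta v.$$
Both $D_o^-(s)w^-$ and $D_o^+(u)w^+$ are constant along its orbits, and the second is the image of the first under the vertex map. At a neutral vertex both equal $(su,v)$. Thus $\operatorname{sgn}u=\operatorname{sgn}z_1\cdot\operatorname{sgn}s$, which sends orbits along the prescribed edges at forks and reverse forks.

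### 4.4 The vector field

Let $N\ge2$ be an integer, to be fixed in Section 4.5. Put $m=2N+1$ and
$$h(\tau)=2\tau^m+\frac{\tau^m}{1+\tau^{m+1}}.$$
The function $h$ is increasing on $\mathbb R_+$.

To each line we attach a *model field* in variables $(\tau,\zeta)\in\mathbb R\times\mathbb R^2$:
$$\tau'=\rho(\tau),\qquad \zeta'=-\rho(\tau)K(\tau)^{-1}K'(\tau)\,\zeta .$$
It conserves $K(\tau)\zeta$. The functions $\rho$ and $K$ are as follows.

| Line | $\rho(\tau)$ | $K(\tau)$ |
|---|---|---|
| dilation from $o$ to $o'$ | $\tau(1-\tau)$ | $D_o^+(\tau)\,D_{o'}^-(1-\tau)\operatorname{diag}(e^{-c_1\tau},e^{-c_2\tau})$ |
| shear | $\tau(1-\tau)$ | $\begin{pmatrix}\tau(1-\tau)&-c\tau\\0&1\end{pmatrix}$ |
| fork ($+$), reverse fork ($-$) | $\pm\tau(1-\tau^2)$ | $\operatorname{diag}(\tau(1-\tau^2),1)$ |
| entry | $-\tau(1+\tau^m)(1+\tau^{m+1})^2$ | $e^{-h(\tau)}\operatorname{diag}(\tau(1+\tau^m)^{-1/m},1)$ |
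| exit | $\tau(1-\tau^m)$ | $\tau(1-\tau^m)^{(1+\mathrm i)/m}$ |

In the last row, $K$ is a complex scalar acting on $\zeta\in\mathbb C$ for $\tau<1$. In every row the model field is polynomial with rational coefficients.

Let $M_L$ be the linear map that the line $L$ applies to the data. It is the identity for the last three rows. At each vertex $o$ of $L$, the table gives a factorization
$$K=D_o^+(t_o)\,U_o\quad\text{if $L$ is outgoing},\qquad M_LK=D_o^-(t_o)\,U_o\quad\text{if $L$ is incoming}.$$
The matrix $U_o(\tau)$ is analytic with positive determinant from $o$ to the adjacent points $|\tau|=\frac12$. Its Taylor coefficients at $o$ are rational. For a shear, for instance, the two matrices are $\left(\begin{smallmatrix}1-\tau&-c\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\tau&c\\0&1\end{smallmatrix}\right)$.

Consequently, in the coordinates
$$\chi_{L,o}=(t_o,\ U_o(\tau)\zeta),$$
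read as $(s,w^-)$ or $(u,w^+)$, the model field is a positive multiple of $W_o$.

Let $I_L$ and $\mathfrak m_o$ be the ideals of $L$ and $o$ in $\mathbb Q[y_1,y_2,y_3]$. Congruences at $o$ refer to Taylor series.

**Lemma 11 (Charts).** *For each line $L$ there is a polynomial map $\Psi_L=(\tau,\zeta)$ on $\mathbb R^3$, with rational coefficients, such that:*

- *$\Psi_L=(\tau,0)$ on $L$;*
- *its Jacobian determinant $J_L$ does not vanish on the working part;*
- *at each vertex $o$ of $L$, the map $\chi_{L,o}\circ\Psi_L$ equals $(s,w^-)$ if $L$ is incoming, or $(u,w^+)$ if $L$ is outgoing, modulo $\mathfrak m_o^{2N+1}$.*

*On the entry and exit lines, $\Psi_L$ can be taken to be these vertex coordinates themselves.*

Thus $\Psi_L$ is a chart near the working part. Let $V_L$ be the field that equals $|J_L|$ times the model field in this chart. By the adjugate formula, $V_L$ is polynomial with rational coefficients.

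On each edge $e$, let $\Sigma_e$ be a small section $|\tau|=\frac12$ in this chart. The *data* of a point of $\Sigma_e$ are $K(\tau)\zeta$.

**Lemma 12 (Gluing).** *There is a polynomial field $V_0$ with rational coefficients such that, for each line $L$,*
$$V_0\equiv g_LV_L\pmod{I_L^N},$$
*where $g_L$ is a polynomial that is nonnegative on $\mathbb R^3$ and positive on $L$.*

Let $d_L$ be the Euclidean distance to $L$, and put $\omega_L=\prod_{L'\ne L}d_{L'}^{2N}$. This is a rational polynomial. With $L_0$ the entry line, define
$$V=V_0+s^{2H}\omega_{L_0}V_{L_0}-\delta^{-2N-1}\sum_{L\text{ exit}}\omega_L^2\,|\zeta|^{2N}\,(0,\zeta). \tag{3}$$
Here $s$ is the coordinate at the entry vertex, and each term of the sum is written in the affine chart of its line. The integer $H$ and then the rational $\delta>0$ are chosen below. The conclusion of Lemma 12 also holds for $V$, with $s^{2H}\omega_{L_0}$ added to $g_{L_0}$.

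Three lemmas describe the flow of $V$.

**Lemma 13 (Passage).** *Given $C_1$ and $\gamma_1$, the following holds if $N$ is large enough, for any $H$ and $\delta$, and for all sufficiently small $\varepsilon$.*

*Let an edge $e$ of $L$ lead to a vertex $o$, and consider a point of $\Sigma_e$ with data $z$. Put $z^-=M_Lz$, and let $z^+$ be its image under the vertex map. Suppose that all components of $z^\pm$ have modulus in $[\varepsilon^{C_1},\varepsilon]$, and that their signs prescribe the next edge $e'$.*

*Then the solution reaches $\Sigma_{e'}$ in time $O(\log1/\varepsilon)$, with data $z^++O(\varepsilon^{\gamma_1})$. Meanwhile its distance from $e\cup e'$ is $o(1)$ as $\varepsilon\to0$.*

**Lemma 14 (Entry).** *If $H$ is large enough, then for any $\delta$ and all large $S$, the solution in Proposition 10 reaches the section of the entry line in time $O(1)$. Its data there are*
$$(A,B)=(a_S(x),\ 2\Lambda+b_S(x)),$$
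*where items 1–3 of Proposition 10 hold. Until then $\|y\|=O(S)$, and $|y_1|<1$ if $x\in[0,1]$.*

**Lemma 15 (Exit).** *Suppose $\delta$ is small enough. A solution that crosses the section of an exit line with $0<|\zeta|=r_0\le\delta$ stays forever in the cylinder $\frac12\le\tau\le2$, $|\zeta|\le\delta$. On this cylinder $|y_1|>1$. After time $O(1+\log1/r_0)$, the solution remains in a fixed compact set containing no zero of $V$.*

### 4.5 Proof of Proposition 10

Put $\gamma=3+\log\mu$. Consider instruction $j$, and suppose that the values of $(A,B)$ carried by the solution differ from those of the exact network by at most $e^{-\Lambda}/2$. Then all tests and joins have the correct sign, with margin at least $e^{-\Lambda}/2$.

By (2), every component of the data, including $z_1-z_2$ on forks, then has modulus between $e^{-C'\Lambda_j}$ and $e^{-\Lambda_j/C'}$. Here $C'$ depends only on $\Pi$. Apply Lemma 13 with $\varepsilon=e^{-\Lambda_j/C'}$ and $C_1=C'^2$. Choose $\gamma_1$ so that each passage contributes an error of at most $e^{-\gamma\Lambda_j}$ to $(A,B)$. Inside a test or join, the error is measured after undoing the shear.

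These choices depend only on $\Pi$, and they fix $N$. We then fix $H$ by Lemma 14 and $\delta$ by Lemma 15.

We check the assumed error bound by induction on the passages. By Lemma 14, (1) holds exactly for $j=0$. Any consecutive portion of the translation of one instruction has bounded linear part, because the body of an exchange is a translation. So instruction $j$ creates an error $O(\Lambda_je^{-\gamma\Lambda_j})$.

The linear part of a complete instruction is diagonal in $(A,B)$, with the multipliers of $\Pi$ as entries. By tameness, later instructions amplify this error by $O(\mu^{\Lambda_j})$. The total error is therefore always
$$O\Big(\sum_{j\ge0}\Lambda_je^{-3\Lambda_j}\Big)\le e^{-\Lambda}/2$$
for large $\Lambda$. This closes the induction, so the solution follows the run of $\Pi$.

Instruction $j$ takes $O(\Lambda_j)$ passages of duration $O(\Lambda_j)$. Each passage takes a time bounded below, so an infinite run occupies all of $\mathbb R_+$. Away from the exit lines, the solution stays near edges on which $|y_1|\le1/100$.

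If the run halts after $j$ instructions, the solution follows the corresponding exit line. It crosses $|y_1|=1$ once, near $\tau=\frac14$, where $V$ is transverse to that plane. It reaches the section with $r_0\ge e^{-O(\Lambda_j)}$. Lemma 15 completes item 4. ∎

## 5 A Characterization of P in Dimension Three

Proposition 10 does not deliver $x_w$ itself to the program. It delivers a distorted value $a_S(x_w)$, and the distortion can be much larger than $k^{-|w|}$. The program will remove it by computation.

### 5.1 A universal machine

Let $\pi:\mathbb N^3\to\mathbb N$ be the iterated Cantor pairing function. It is a bijective polynomial with rational coefficients, and it is at least as large as each of its arguments.

The probe machine $\mathcal U$ first probes its second dial repeatedly at $\frac12$, which reads binary digits. If the first $1$ is at position $j$, it stops after $2j+2$ digits.

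Suppose the dial is $1/S+O(S^{-5})$, with $S$ odd and large. Every number $2^i/S$ is at distance at least $1/(2S)$ from $\frac12\mathbb Z$. The error in the dial grows to at most $O(S^{-3})$ during these probes. So $\mathcal U$ reads the digits of $1/S$, with margins at least $1/(4S)$. These digits determine $S$, since $2^{-2j-2}<1/(4S^2)$.

Next $\mathcal U$ decodes $(S-1)/2=\pi(\iota,n,R)$. It simulates probe machine number $\iota$ on input $(n,S)$, forwarding its probes to the first dial. We use any universal simulation with polynomial overhead.

Let $\Pi$ be given by Lemma 9 for $\mathcal U$, and let $V$ be given by Proposition 10 for $\Pi$. The field $V$ is now fixed. In particular, machine $\iota$ may contain its coefficients without circularity.

### 5.2 Reading the input

**Lemma 16 (Input recovery).** *There is a probe machine which, given $n$, a large $S\ge n$, and the dial $a_S(x_w)$ for some $w\in\Gamma^n$, finds $w$ in time polynomial in $S$. It makes $O(n+1)$ probes, each with margin at least $1/\Delta$.*

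*Proof.* For large $S$ we have $\frac16\le a_S'\le2$ on $[-2,2]$. The range of $a_S$ contains $[-\frac15,\frac65]$, and $a_S([0,1])\subset[0,1]$.

The machine maintains a rational interval $J\subseteq[0,1]$ containing $a_S(x_w)$. The dial is always the relative position of $a_S(x_w)$ in $J$. Initially $J=[0,1]$.

To make a probe, choose $j$ with $|J|/(100k)<k^{-j}\le|J|/100$, and consider the grid
$$\mathcal G=k^{-j}\big(\mathbb Z-\tfrac1{2k}\big).$$
No digit of $x_w$ equals $k-1$, so the fractional part of $k^jx_w$ is at most $1-\frac1{k-1}$. Hence $x_w$ is at distance at least $k^{-j}/(2k)$ from $\mathcal G$. For $g\in\mathcal G\cap[-2,2]$ this gives
$$|a_S(g)-a_S(x_w)|\ge\frac{|J|}{1200k^2}.$$

Consecutive grid points have images at most $|J|/50$ apart. Using Proposition 10(2) and bisection, find $g\in\mathcal G$ whose image has relative position in $[0.4,0.6]$ within $J$. Choose $c\in\Delta^{-1}\mathbb Z$ within $1/\Delta$ of that position, and probe at $c$. The margin is at least $1/(1200k^2)-1/\Delta\ge1/\Delta$. The answer shrinks $J$ by a factor of at most $\frac23$.

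After $O(n+1)$ probes we have $|J|\le k^{-n}/100$. Distinct multiples of $k^{-n}$ have images at least $k^{-n}/6$ apart. A last bisection therefore identifies $x_w$, and hence $w$. ∎

### 5.3 Proof of Theorem 3

The reverse direction is part of Theorem 2.

For the direct one, let $\mathcal L$ be decided in time $T(n)$, a polynomial with coefficients in $\mathbb N$. Let machine $\iota$ recover $w$ by Lemma 16 and then decide $\mathcal L$. For a large constant $R_0$, put
$$S(n)=2\pi\big(\iota,\,n,\,T(n)+R_0\big)+1 .$$
Start the solution of $y'=V(y)$ as in Proposition 10, with $S=S(|w|)$ and $x=x_w$. This initial point is a rational polynomial in $\psi(w)$.

The machine $\mathcal U$ makes $O(S)$ probes, with margins at least $\min(1/\Delta,1/(4S))$. By Lemma 9, the run of $\Pi$ is $S^m$-tame and gives the correct answer.

Since $T(n)\le S$, the time $t_*$ of Proposition 10 is at most $C_{\mathcal L}S^{c}$. The integer $c\ge1$ depends only on $\mathcal U$ and $V$, and $C_{\mathcal L}$ does not depend on $R_0$. Taking $R_0$ large gives $t_*\le S^{c+1}$.

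It remains to ensure that $\operatorname{len}_y(0,t)\ge t$, although the solution slows down near the vertices. We do this by lengthening its initial arc. Put $Q=c+2$ and
$$\Phi(y)=y+s(y)^Qe_3 .$$
Since $s$ does not depend on $y_3$, this is a polynomial automorphism over $\mathbb Q$. It preserves $y_1$ and $s$.

Let $p$ be the field $\Phi_*V$, multiplied by a positive integer large enough that $\|p\|\ge1$ on the images of the two final compact sets. This field does not depend on $\mathcal L$. Let $q$ be $\Phi$ composed with the initial point above. The new solutions are the images under $\Phi$ of the old ones, traversed faster. We keep the notation $t_*$ for the rescaled time.

For large $R_0$, the length condition holds in each of three phases.

- While $s$ decreases from $S$ to $S/2$, the speed is at least $1$, by Proposition 10(3).
- During that phase the third coordinate changes by at least $S^Q/4\ge t_*$. So the condition continues to hold until $t_*$.
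- After $t_*$ the speed is at least $1$.

Finally, the solution is polynomially bounded in $S$, and hence so is its speed. Its length up to $t_*$ is thus smaller than some polynomial $\Omega(|w|)$. The remaining conditions of Definition 1 follow from Proposition 10(4). ∎

### 5.4 Proof of Corollary 5

Given a Turing machine, let machine $\iota$ simulate it without probing, and accept if it halts. Take $x=0$ and $S=2\pi(\iota,0,R_0)+1$. Here $R_0$ is a constant, depending only on $\mathcal U$ and $V$, that makes $S$ large enough. Only $O(\log S)$ probes occur, so the run of $\Pi$ is $S^m$-tame even if it is infinite. Apply Proposition 10(4). ∎

## 6 Two Variables Are Not Enough

We prove Theorem 4. Adding a constant variable if necessary, assume $d=2$. Fix $n$ and put $\gamma(x)=q(x,n)$. The order of the numbers $x_w$ is the lexicographic order on $\Gamma^n$.

Since decisions are stable, the answer is the sign of $y_1$ at the first time that $|y_1|\ge1$. Both the time and the length up to this moment are at most $\Omega(n)$. So $\|y\|$ and $\|Dp(y)\|$ are polynomially bounded until then. No input solution is constant. As $y''=Dp(y)y'$, the direction of $y'$ turns at a polynomially bounded rate.

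**Reduction to a transversal arc.** Consider the polynomials in $x$
$$\gamma_1\pm1,\quad\gamma_1',\quad\gamma_2',\quad\gamma_1'\pm\gamma_2',\quad p_1\circ\gamma,\quad p_2\circ\gamma,\quad\det(\gamma',p\circ\gamma).$$
Cut $[0,1]$ at the zeros of those that do not vanish identically. The number of cuts is bounded independently of $n$. It suffices to treat one of the resulting open intervals.

If $|\gamma_1|\ge1$ there, or if $\gamma$ is constant, the answer is constant. Otherwise $\gamma$ traces an embedded arc in the strip $|y_1|<1$, whose tangent direction varies by at most $\pi/4$.

If the determinant vanishes identically, there are two cases. Either the arc consists of equilibria and contains no input, or it lies on one orbit and the answer is constant.

We may therefore assume that $p$ is transverse to the arc. Take a compact subarc $J$ containing its inputs, with endpoints on none of their trajectories before the decision.

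**The number of returns is polynomial.** Consider two consecutive meetings of an input trajectory with $J$ before the decision. They occur at distinct points, since the trajectory is not periodic inside the strip.

Suppose the direction of $y'$ varied by less than $\pi/2$ between them. Then $J$ and this piece of trajectory would be graphs over a common axis. Two graphs cross with opposite signs at consecutive transverse intersections. This contradicts the constant sign of the determinant.

So consecutive meetings are separated by an inverse polynomial time. Each trajectory thus meets $J$ at most $\operatorname{poly}(n)$ times before deciding.

**The return map is monotone.** Let $Z$ be the finite set of all these meeting points, including the inputs, ordered along $J$. Follow the trajectory from $z\in Z$. Either it returns to $J$, at a point $f(z)$, or it first reaches one of the lines $y_1=\pm1$. In the second case call $z$ *terminal*.

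Cut the sphere $\mathbb R^2\cup\{\infty\}$ along $J$, obtaining a disc. The returning pieces are disjoint chords from one side of $J$ to the other. Hence $f$ is increasing.

The two lines and $\infty$ form a connected set that misses all these chords. The terminal points therefore form a consecutive block of $Z$. Along this block the answer changes at most twice. Indeed, four terminal points with alternating answers would give two disjoint arcs in the disc with interlaced endpoints, one through each line.

**Counting.** Each sequence $z,f(z),f^2(z),\dots$ is monotone and ends in the terminal block. Group the points of $Z$ by the side from which they approach the block and by their number $j$ of returns. Since $f$ is increasing, each group is consecutive in $Z$. The map $f^j$ sends it increasingly into the terminal block and preserves answers. There are polynomially many groups, with at most two changes in each. This proves the bound.

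For the words ending in $1$, there are at least $(k-1)^{n-1}$ changes. ∎

## 7 Missing Proofs

### 7.1 Proof of Lemma 11: Charts

On the entry and exit lines we have $U_o=I+O(\tau^m)$, so the vertex coordinates work.

For another line, take rational affine coordinates $(t,w)$ in which $L=\{w=0\}$ and $t=\tau$ on $L$. We look for
$$\Psi_L=(t,0)+\sum_{1\le|\nu|\le2N}c_\nu(t)\,w^\nu .$$
The condition at each vertex prescribes a rational jet of $\Psi_L$, whose restriction to $L$ is $(t,0)$. Hermite interpolation provides rational polynomials $c_\nu$ with the required jets.

On $L$, the Jacobian determinant is, up to a fixed factor, that of the $2\times2$ matrix $F(t)=\partial\zeta/\partial w$. It has the same sign at all vertices of $L$, because $\det U_o>0$ and by the orientation convention. For dilations, shears and forks, the relevant orientations are those of $(u,w^+)$ and $(-s,w^-)$, which are positive. For reverse forks they are those of $(s,w^-)$ and $(-u,w^+)$, which are both negative.

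Each component of $GL_2(\mathbb R)$ is path connected. So there is a continuous invertible matrix $\widetilde F(t)$ on the working part that equals $F$ near the vertices. Let $Z(t)=\prod_o(t-t(o))^{2N+1}$. Approximate the continuous matrix $(\widetilde F-F)/Z$ uniformly by a rational polynomial matrix $F_1$. Replacing $F$ by $F+ZF_1$ preserves the jets and gives invertibility throughout. ∎

### 7.2 Proof of Lemma 12: Gluing

Let $L,L'$ be the lines through $o$. By Lemma 11, we have $V_L\equiv\phi W_o$ modulo $\mathfrak m_o^{2N}$, for a rational power series $\phi$ with $\phi(o)>0$.

Let $f$ be the Taylor polynomial of order $2N$ of $(\phi/\phi(o))^{-1/2}$. Then
$$\nu_{L,o}=f^2/\phi(o)+|y-o|^{2N}$$
is a rational polynomial, positive on $\mathbb R^3$, and $\nu_{L,o}V_L\equiv W_o$ modulo $\mathfrak m_o^{2N}$. Define $\nu_{L',o}$ in the same way.

Since $\mathfrak m_o=I_L+I_{L'}$, we have $\mathfrak m_o^{2N}\subseteq I_L^N+I_{L'}^N$. So we can write
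$$\nu_{L,o}V_L-\nu_{L',o}V_{L'}=E+E',$$
with the components of $E$ in $I_L^N$ and those of $E'$ in $I_{L'}^N$. Put
$$V_o=\nu_{L,o}V_L-E=\nu_{L',o}V_{L'}+E',\qquad \omega_o=\prod_{L''\not\ni o}d_{L''}^{2N},\qquad V_0=\sum_o\omega_oV_o .$$
If $o\notin L$, then $\omega_o\in I_L^N$. The required congruence thus holds with $g_L=\sum_{o\in L}\omega_o\nu_{L,o}$.

This polynomial is nonnegative. At a vertex $o$ of $L$, the term $\omega_o$ is positive. At any other point of $L$, every term is positive. ∎

### 7.3 Proof of Lemma 13: Passage

Use the chart $\chi=\chi_{L,o}\circ\Psi_L$ near the half-edge from $\Sigma_e$ to $o$. Use the corresponding chart $\chi'$ of the outgoing line from $o$ to $\Sigma_{e'}$.

Divide $V$ in each chart by a suitable function, bounded above and below by positive constants. By Lemma 12, it becomes
$$W_o+O(|w^-|^N)\ \text{ in }\chi,\qquad W_o+O(|w^+|^N)\ \text{ in }\chi'.$$
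By Lemma 11, we have $\chi'-\chi=O(|y-o|^{2N})$ when both are read as $(s,u,v)$.

Compare the solution with the orbit of $W_o$ from the same initial coordinates:
$$s=\pm\tfrac12e^{-\alpha t},\qquad u=u_0e^t,\qquad v=v_0e^{-\beta t}.$$
This orbit reaches $|u|=\frac12$ at a time $T\le C_1\log(1/\varepsilon)+O(1)$, with data exactly $z^+$. Throughout, $|v|=O(\varepsilon)$, since this holds at both ends.

Put $\theta=\frac12\min(1,\alpha)$. Then $|w^-|=O(\varepsilon^\theta)$ for $t\le T/2$, and $|w^+|=O(\varepsilon^\theta)$ for $t\ge T/2$.

Follow the true solution in $\chi$ until $T/2$, and in $\chi'$ afterwards. As long as it stays within $\varepsilon$ of the linear orbit, the perturbation of the field is $O(\varepsilon^{\theta N})$. The change of chart causes a jump of $O(\varepsilon^{2\theta N})$.

The field $W_o$ has Lipschitz constant $\kappa=\max(1,\alpha,|\beta|)$, which does not depend on $N$. By Gronwall's inequality, the deviation up to time $T+1$ is
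$$O\big(\varepsilon^{\theta N-\kappa C_1}\log(1/\varepsilon)\big).$$
Choose $N$ so that $\theta N-\kappa C_1>\max(1,\gamma_1)+1$ for every vertex type in the network. The deviation then stays below $\varepsilon$, which justifies the estimate, and it is $O(\varepsilon^{\gamma_1})$.

The linear orbit crosses $\Sigma_{e'}$ transversally, so the crossing point and its data have an error of the same order. Undoing the time change multiplies durations by a bounded factor. ∎

### 7.4 Proof of Lemma 14: Entry

In the coordinates $(s,u,v)$ of the entry vertex, write
$$V=gV_{L_0}+E,\qquad g=g_{L_0}+s^{2H}\omega_{L_0}.$$
The components of $E$ lie in the ideal $(u,v)^N$. Their degree depends on neither $H$ nor $\delta$.

Write $K=\operatorname{diag}(\kappa_1,\kappa_2)$, and put $X=-\log(\kappa_1u)$ and $Y=-\log(\kappa_2v)$. These are first integrals of $V_{L_0}$. We work in the region
$$\tfrac12\le s\le S,\qquad |X-h(S)|\le4,\qquad|Y-h(S)|\le4 .$$
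There $u$ and $v$ are both within constant factors of $\eta=e^{h(s)-h(S)}\le1$.

No other line is parallel to $L_0$, so $\omega_{L_0}\ge1$ in this region when $s$ is large. When $s$ is bounded and $S$ is large, $\eta$ is exponentially small, and $g_{L_0}$ is bounded below. Thus $g\ge c\,s^{2H}$ throughout, for some $c>0$.

For an exponent $d$ independent of $H$, the field $E$ and its derivatives under $u\partial_u$ and $v\partial_v$ are $O(s^d\eta^N)$. The same derivatives of $g$ are $O(s^dg)$. Taking $H\ge d+1$, we get $s'\le-c'gs$ for large $S$. This gives item 3, and it bounds the time needed to reach $s=\frac12$ by a constant.

Now use $s$ as the independent variable. We have
$$X'=-\frac{\kappa_1'}{\kappa_1}E_s-\frac{E_u}u,\qquad Y'=-\frac{\kappa_2'}{\kappa_2}E_s-\frac{E_v}v,$$
where $\kappa_i'$ denotes the derivative in $s$. Dividing by $s'$ gives $d(X,Y)/ds=F(s,X,Y)$. At fixed $s$, we have $\partial_X=-u\partial_u$ and $\partial_Y=-v\partial_v$. The preceding bounds therefore yield
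$$\|F\|+\|\partial_{X,Y}F\|=O(s^{d'-2H}\eta),$$
with $d'$ independent of $H$.

Choose $H$ so that $d'-2H\le-6$. Since $\eta\le e^{-S}$ for $s\le S/2$, the integral of this bound over $[\frac12,S]$ is $O(S^{-5})$.

Initially,
$$X=h(S)-\log\xi+O(S^{-m}),\qquad Y=h(S)-2\log\xi,$$
and the error term does not depend on $x$. These values lie at distance at least $1$ from the bounds of the region. So the solution stays in the region until $s=\frac12$, and $(X,Y)$ changes by $O(S^{-5})$. By the variational equation, its derivative in $x$ also changes by $O(S^{-5})$.

Define $a_S=Y-X$ and $b_S=2X-Y-2\Lambda$ at the section. As $h(S)=2\Lambda+1/S+O(S^{-5})$, item 1 follows.

For $x\in[0,1]$ we have $X\ge h(S)$ throughout, and hence $0<u\le3$. The coordinate $y_1$ depends only on $u$, and $u=1$ corresponds to the next vertex. So $|y_1|<1$.

For item 2, fix an integer $t_0$ larger than all arrival times. After arrival the solution is exponentially close to the entry line. For large $S$, it therefore exists on $[0,t_0]$, has norm $O(S)$, and has $s'$ bounded above by a negative constant.

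By Theorem 6 and bisection on time, we can compute its intersection with $s=\frac12$ to $O(\Lambda+\ell)$ bits in polynomial time. There $u,v\ge e^{-O(\Lambda)}$. So this precision determines $a_S=\log\big(\kappa_1u/(\kappa_2v)\big)$ within $2^{-\ell}$. ∎

### 7.5 Proof of Lemma 15: Exit

Write $\zeta=re^{\mathrm i\vartheta}$ in the affine chart of the exit line. On the cylinder, the term of (3) belonging to the other exit line is $O(\delta^{-2N-1}r^{4N})=O(r^N)$, uniformly in $\delta\le1$. After a bounded time change, the equations are
$$\tau'=\tau(1-\tau^m)+O(r^N),\qquad\vartheta'=\tau^m+O(r^{N-1}),$$
$$r'/r=2\tau^m-1+O(r^{N-1})-\phi\,\delta^{-2N-1}r^{2N}.$$
The function $\phi$ lies between two positive constants. These and the implied constants are independent of $\delta$.

Put $\tau_0=(3/4)^{1/m}$. For small $\delta$, the following hold on the cylinder:

- $\tau'$ is bounded below by a positive constant for $\frac12\le\tau\le\tau_0$, and $\tau'<0$ at $\tau=2$;
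- $r'<0$ at $r=\delta$;
- $|y_1|>1$.

So the cylinder is forward invariant. The solution reaches $\tau\ge\tau_0$ in bounded time and stays there. Meanwhile $r$ decreases by at most a constant factor.

For $\tau\ge\tau_0$ we have $\vartheta'\ge\frac12$. We also have $r'/r\ge\frac14$ whenever $r\le\delta_1$, for some constant $\delta_1\in(0,\delta)$. After time $O(1+\log1/r_0)$, the solution therefore remains in the compact set $\tau_0\le\tau\le2$, $\delta_1\le r\le\delta$. On this set $\vartheta'>0$, so $V$ has no zero there. ∎
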